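# Uniqueness of distance k-sectors and differential transcendence of the trisector curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two conjectures about distance sectors. Imai, Kawamura, Matoušek, Reem and Tokuyama conjectured that two disjoint closed sets in Euclidean space have a unique distance $k$-sector. We prove this, for every $k$ and in every dimension, whenever the sets are at positive distance, and we show that the conjecture is false without this hypothesis. Asano, Matoušek and Tokuyama conjectured that the distance trisector curve of two points is not elementary. We prove more: it satisfies no algebraic differential equation.

## 1. Introduction

For nonempty sets $X,Y$ in Euclidean space $\mathbb R^d$, put
$$\operatorname{dom}(X,Y)=\{z:\operatorname{dist}(z,X)\le \operatorname{dist}(z,Y)\}.$$
Let $P,Q$ be disjoint nonempty closed sets. A *distance $k$-sector* of $P$ and $Q$ is a tuple $(C_1,\dots,C_{k-1})$ of nonempty sets such that, with $C_0=P$ and $C_k=Q$,
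$$C_i=\{z:\operatorname{dist}(z,C_{i-1})=\operatorname{dist}(z,C_{i+1})\}\qquad(1\le i\le k-1).$$
The notion is due to Asano, Matoušek and Tokuyama [1]. Since the definition is implicit, two basic questions arise.

### Is the k-sector unique?

Imai, Kawamura, Matoušek, Reem and Tokuyama [3] proved that a $k$-sector always exists, and conjectured that it is always unique. To my knowledge, the best previous results are these:

- For $k=3$, uniqueness holds when $\operatorname{dist}(P,Q)>0$. This is due to Kawamura, Matoušek and Tokuyama [4], after [1] treated two points in the plane.
- For $k=4$, uniqueness holds for two points in the plane. This is due to Fraser, He, Kawamura, López-Ortiz, Munro and Nicholson [2].

For $k\ge5$ the question was open even for two points in the plane.

**Theorem A.** *Let $k\ge2$, and let $P,Q\subset\mathbb R^d$ be nonempty closed sets with $\operatorname{dist}(P,Q)>0$. Then $P$ and $Q$ have exactly one distance $k$-sector.*

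In particular, the conjecture of [3] holds whenever one of the two sets is compact. In its full stated generality it is false.

**Theorem B.** *There are disjoint, closed, locally finite sets $P,Q\subset\mathbb R^2$ with at least two distance trisectors.*

Products with $\mathbb R^{d-2}$ give counterexamples in all dimensions $d\ge2$. We do not address sets at distance zero for $k\ge4$.

### Is there a formula for the trisector?

Let $P=(0,1)$ and $Q=(0,-1)$. By [1], the trisector consists of the graphs $C_1$ of $f$ and $C_2$ of $-f$, where $f:\mathbb R\to\mathbb R$ is even, convex and real analytic, and $f(0)=1/3$. The authors of [1] conjectured that $f$ "is not expressible by elementary functions and, in particular, not algebraic". Monterde and Ongay [5] proved that it is not algebraic. We prove the whole conjecture in a stronger form.

**Theorem C.** *The functions $x,f,f',f'',\dots$ are algebraically independent over $\mathbb C$. That is, $f$ satisfies no nontrivial algebraic differential equation on any interval.*

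Elementary and Liouvillian functions satisfy algebraic differential equations. So do hypergeometric functions, elliptic functions, Painlevé transcendents, and all functions built from these by algebraic operations, integration, composition and inversion (see [7]). Thus $f$ is none of these.

Nor can an arc of the trisector be *parametrized* by two such functions $x(s),y(s)$. Otherwise the field generated by $s,x,y$ and their derivatives would have finite transcendence degree. It is closed under $\frac1{x'}\frac d{ds}$, so it would contain every $f^{(j)}(x(s))$, contrary to Theorem C.

The three proofs are independent, and notation is local to each of Sections 3–5.

## 2. Gradations

We use the following result.

**Theorem** ([3, Main Theorem, Proposition 2, Lemma 4]). *Disjoint nonempty closed sets $P,Q\subset\mathbb R^d$ have a $k$-sector. A tuple $(C_i)$ is a $k$-sector if and only if $C_i=R_i\cap S_i$ for sets satisfying $R_0=P$, $S_k=Q$ and*
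$$R_i=\operatorname{dom}(R_{i-1},S_{i+1}),\qquad S_i=\operatorname{dom}(S_{i+1},R_{i-1})\qquad(1\le i\le k-1).$$
*For such sets, $R_i\cap S_j=\emptyset$ whenever $i<j$.*

The family $(R_i,S_i)$ is called a *gradation*. Its sets are closed, the $R_i$ increase, and the $S_i$ decrease. For $1\le i\le k-1$ we have $R_i\cup S_i=\mathbb R^d$, so every segment from $R_i$ to $S_i$ meets $C_i$. Consequently, a nearest point of $R_i$ to a point outside $R_i$ lies in $C_i$, and likewise for $S_i$.

For $x\in C_i$ with $1\le i\le k-1$, define the *radius*
$$\operatorname{rad}(x)=\operatorname{dist}(x,R_{i-1})=\operatorname{dist}(x,S_{i+1}).$$
Points of $P$ and $Q$ are given radius $0$.

Let $u\in C_{i-1}$ be a nearest point of $R_{i-1}$ to $x$. Since $x\in S_i$, we have $\operatorname{rad}(u)\le\operatorname{rad}(x)$. Iterating, and doing the same towards $Q$, we get
$$\operatorname{dist}(x,P)\le i\operatorname{rad}(x),\qquad \operatorname{dist}(x,Q)\le (k-i)\operatorname{rad}(x).\tag{2.1}$$

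## 3. Proof of Theorem A

We compare two $k$-sectors just above the smallest radius at which they differ, and prove a discrete maximum principle there. Two ideas come from [4]: following nearest points, and using the convexity of the dominance region of a point.

Scale so that $\operatorname{dist}(P,Q)=k$. By (2.1), all points of $C_1,\dots,C_{k-1}$ have radius at least $1$. A segment from $R_{i-1}$ to $S_{i+1}$ meets $C_i$, so
$$\operatorname{dist}(R_{i-1},S_{i+1})\ge2.\tag{3.1}$$

Let $(C_i)$ and $(C_i')$ be two $k$-sectors, with gradations $(R_i,S_i)$ and $(R_i',S_i')$. We consider two kinds of *marked points*, regarding the kind and the index as part of the marking.

- A point $x\in C_i'$, $0\le i\le k-1$, has *depth* $i$ and *gap* $\delta(x)=\operatorname{dist}(x,R_i)$.
- A point $x\in C_i$, $1\le i\le k$, has *depth* $k-i$ and *gap* $\delta(x)=\operatorname{dist}(x,S_i')$.

The radius of a marked point is taken in its own $k$-sector. Interchanging $P$ with $Q$, and primed with unprimed sets, interchanges the two kinds. So estimates need only be proved for the first kind.

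It suffices to show that all gaps vanish. Indeed, this gives $C_i'\subset R_i$ and $C_i\subset S_i'$. Reversing the roles of the two $k$-sectors gives $C_i\subset R_i'$ and $C_i'\subset S_i$. Hence $C_i=C_i'$.

Suppose that some gap is positive. Let $\rho\ge1$ be the infimum of the radii of marked points with positive gap. For $0<\eta\le1$, let $M_j$ be the supremum of the gaps of marked points with depth at most $j$ and radius at most $\rho+\eta$. Put $M=M_{k-1}$. By (2.1) and the definition of $\rho$,
$$0=M_0\le M_1\le\dots\le M_{k-1}=M,\qquad 0<M\le k(\rho+1).$$
All constants below, including those in $O(\cdot)$, depend only on $k$ and $\rho$.

### Step 1. The basic inequality

Let $x\in C_i'$ have positive gap and radius $s\in[\rho,\rho+\eta]$. Choose the following points.

- Let $u\in C'_{i-1}$ be a nearest point of $R'_{i-1}$ to $x$. Thus $|x-u|=s$.
- Let $p$ be a nearest point of $R_{i-1}$ to $u$. Put $\alpha=|u-p|=\delta(u)$.
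- Let $z\in[x,p]$ satisfy $|z-p|=\operatorname{dist}(z,S_{i+1})$. Put $r=|z-p|$ and $t=|x-z|$.
- Let $v\in C_{i+1}$ be a nearest point of $S_{i+1}$ to $z$. Thus $|z-v|=r$.
- Let $q$ be a nearest point of $S'_{i+1}$ to $v$. Put $\beta=|v-q|=\delta(v)$.

The point $z$ exists because $y\mapsto|y-p|-\operatorname{dist}(y,S_{i+1})$ is negative at $p$ and, as $x\notin R_i$, positive at $x$. It belongs to $R_i$. Therefore
$$\delta(x)\le t,\qquad \operatorname{rad}(v)\le r.$$
Also $\operatorname{rad}(u)\le s$, so $\alpha\le M_{i-1}$.

The triangle inequality gives
$$r+t\le s+\alpha,\qquad s\le|x-q|\le|x-v|+\beta.\tag{3.2}$$
Put $L=|p-v|$, so that $L\ge2$ by (3.1). Since $x=z+\frac tr(z-p)$, we have $(r+t)^2-|x-v|^2=tL^2/r$. Dividing by $r+t+|x-v|\le2(r+t)$ and using (3.2), we obtain
$$\frac{tL^2}{2r(r+t)}\le r+t-|x-v|\le\alpha+\beta.\tag{3.3}$$

### Step 2. The gaps are small

If $\beta>0$, then $r\ge\operatorname{rad}(v)\ge\rho$, and (3.2) gives $t\le\alpha+\eta$. If $\beta=0$, then (3.3) gives $t\le K\alpha$ for a constant $K\ge1$, because $L\ge2$ and $r+t\le s+\alpha$ is bounded.

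In either case $t\le KM_{i-1}+\eta$. Hence $M_i\le KM_{i-1}+\eta$, and
$$M=O(\eta),\qquad t=O(\eta).$$

### Step 3. Lower bounds for L

In this step assume $t>\alpha$. Then $r<s$ by (3.2), so $\operatorname{rad}(v)\le\rho+\eta$ and $\beta\le M$. Also $s\le r+t+\beta$. Thus
$$\alpha,\beta,t=O(\eta),\qquad r=\rho+O(\eta).$$
Put
$$\Lambda=\frac{L^2}{2r^2}=1-\frac{\langle p-z,v-z\rangle}{r^2}.$$
Then (3.3) becomes
$$t\Lambda\le(1+O(\eta))(\alpha+\beta).\tag{3.4}$$
In particular, at least one of $\alpha,\beta$ is positive.

**Claim 1.** $\Lambda\ge1+\frac1{2\rho}-O(\sqrt\eta)$.

*Proof.* If $\beta>0$, take $(T,a,b)=(S_{i+1},p,v)$. Then $\operatorname{dom}(\{a\},T)\subset R_i$ and $\operatorname{dist}(b,R_i)=\operatorname{rad}(v)\ge\rho$.

Otherwise $\alpha>0$, and we take $(T,a,b)=(R'_{i-1},q,u)$. Then $\operatorname{dom}(\{a\},T)\subset S_i'$ and $\operatorname{dist}(b,S_i')=\operatorname{rad}(u)\ge\rho$.

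In both cases
$$\operatorname{dist}(a,T)\ge2,\qquad \operatorname{dist}\big(b,\operatorname{dom}(\{a\},T)\big)\ge\rho,$$
and each of $|z-a|$, $|z-b|$ and $\operatorname{dist}(z,T)$ equals $\rho+O(\eta)$.

The function
$$\Phi(y)=|y-a|^2-\operatorname{dist}(y,T)^2=\sup_{w\in T}\big(|y-a|^2-|y-w|^2\big)$$
is a supremum of affine functions, so it is convex. We have $\Phi(z)=O(\eta)$. At the point $a^*=a+\frac{b-z}{2|b-z|}$ we have $\Phi(a^*)\le\frac14-\frac94=-2$.

For small $\eta$, the point $y=z+\sqrt\eta\,(a^*-z)$ therefore satisfies $\Phi(y)\le0$. That is, $y\in\operatorname{dom}(\{a\},T)$. Hence
$$\rho^2\le|y-b|^2=\rho^2-2\sqrt\eta\,\langle a^*-z,b-z\rangle+O(\eta).$$
It follows that $\langle a-z,b-z\rangle\le-\rho/2+O(\sqrt\eta)$. In both cases the left side equals $\langle p-z,v-z\rangle+O(\eta)$, which proves the claim. ∎

**Claim 2.** If $\alpha>0$ and $\beta>0$, then $\Lambda\ge2-O(\eta)$.

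*Proof.* The segment $[u,q]$ meets $C_i'$ at a point $y$, and $|u-y|\ge\operatorname{rad}(u)\ge\rho$.

If $\delta(y)>0$, then $|y-q|\ge\operatorname{rad}(y)\ge\rho$. If $\delta(y)=0$, then $y\in R_i$, so $|y-v|\ge\operatorname{rad}(v)\ge\rho$. In either case $|u-q|\ge2\rho-\beta$. Hence $L\ge2\rho-\alpha-2\beta$. ∎

### Step 4. The maximum principle

Let $\lambda=2\rho/(2\rho+1)$, so that $\frac12<\lambda<1$. There are three cases.

- If $t\le\alpha$, then $t\le M_{i-1}$.
- If $t>\alpha$ and exactly one of $\alpha,\beta$ is positive, then (3.4) and Claim 1 give $t\le(\lambda+O(\sqrt\eta))M$.
- If $t>\alpha$ and both are positive, then (3.4) and Claim 2 give $t\le(\frac12+O(\eta))(M_{i-1}+M)$.

Since $0\le M_{i-1}\le M$, each of these bounds is at most $(1-\lambda)M_{i-1}+\lambda M+K'\sqrt\eta\,M$, for a constant $K'$. Taking suprema gives
$$M-M_i\ge(1-\lambda)(M-M_{i-1})-K'\sqrt\eta\,M.$$
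Iterating from $M_0=0$, we get
$$0=M-M_{k-1}\ge\big((1-\lambda)^{k-1}-kK'\sqrt\eta\big)M.$$
The right side is positive for small $\eta$. This contradiction proves Theorem A. ∎

## 4. Proof of Theorem B

A *zone diagram* of $P,Q$ is a pair $(A,B)$ with $A=\operatorname{dom}(P,B)$ and $B=\operatorname{dom}(Q,A)$. As noted in [3], it extends to a gradation with $R_1=A$ and $S_2=B$, and so gives a trisector $(C_1,C_2)$.

This trisector determines $B$, because $B=\operatorname{dom}(Q,C_1)$. Indeed, a point outside $A$ is equally far from $A$ and $C_1$, while a point of $A$ is strictly closer to both $A$ and $C_1$ than to $Q$. It therefore suffices to find two zone diagrams with different sets $B$.

We build an infinite staircase of thin needles, belonging alternately to $A$ and $B$. Lengthening one needle shortens the preceding one, and either colour can win along the whole staircase. Tiny self-contained obstacles keep the needles thin.

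The first lemma is the fixed point argument of Reem and Reich [6].

**Lemma 4.1.** *If $P\subset X\subset\operatorname{dom}(P,\operatorname{dom}(Q,X))$, then there is a zone diagram $(A,B)$ with $A\supset X$ and $B\subset\operatorname{dom}(Q,X)$.*

*Proof.* The map $A\mapsto\operatorname{dom}(P,\operatorname{dom}(Q,A))$ is a monotone self-map of the complete lattice of supersets of $X$. By the Knaster–Tarski theorem it has a fixed point $A$. Put $B=\operatorname{dom}(Q,A)$. ∎

**Lemma 4.2.** *Some pair of disjoint finite sets $P_*,Q_*\subset\mathbb R^2$ has a zone diagram $(A_*,B_*)$ with both regions bounded.*

*Proof.* Assign the vertices of a regular $16$-gon inscribed in the unit circle alternately to $P_*$ and $Q_*$. Its side is $\varepsilon=2\sin(\pi/16)<\frac12$. Lemma 4.1 with $X=P_*$ gives a zone diagram.

Since $A_*\subset\operatorname{dom}(P_*,Q_*)$, we have $\operatorname{dist}(A_*,Q_*)\ge\varepsilon/2$. So $B_*$ contains the closed $\varepsilon/4$-neighbourhood of $Q_*$. For each unit vector $e$ there is thus $b\in B_*$ with $|b|\le2$ and
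$$\langle b,e\rangle\ge\cos(\pi/8)+\varepsilon/4=1+\gamma,\qquad \gamma=\varepsilon/4-\varepsilon^2/2>0.$$
If $Te\in A_*$ and $T\ge1$, then $(T-1)^2\le|Te-b|^2\le T^2-2T(1+\gamma)+4$. Hence $T\le3/(2\gamma)$. The same argument bounds $B_*$. ∎

### The staircase

All indices are at least $N$, a sufficiently large integer. Let $e_n=(1,0)$ for odd $n$ and $e_n=(0,1)$ for even $n$. Put
$$r_n=1+n^{-1/2},\quad b_n=3/n,\quad a_n=\sqrt{r_n^2-b_n^2},\quad h_n=n^{-2},\quad w_n=n^{-4}.$$
Then $a_n=r_n+O(n^{-2})$, and
$$a_n-r_{n+1}\sim\tfrac12n^{-3/2},\qquad E_n:=a_nh_{n+1}-(r_n-b_n)h_n\sim n^{-3}.\tag{4.1}$$
Define points by $x_N=0$ and
$$x_{n+1}=x_n+b_ne_n+a_ne_{n+1},$$
$$u_n=x_n+r_ne_n,\qquad y_n=x_n-h_ne_n,\qquad g_n^\pm=u_n\pm\tfrac12w_ne_{n+1}.$$
Let $\Delta_n$ be the open disc with centre $y_n$ and radius $|y_n-u_n|=r_n+h_n$. Let $H_n$ be the half-strip
$$H_n=\{x_n+\tau e_n+\sigma e_{n+1}:\ \tau\ge h_n,\ |\sigma|\le w_n\}.$$

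**Lemma 4.3.**

(a) *$\Delta_n\cap H_m=\emptyset$ for $m\ne n$.*

(b) *$\operatorname{dom}(\{u_n\},\{g_n^+,g_n^-,y_{n+1}\})\subset H_n$.*

*Proof.* (a) Both coordinates of $x_n$ increase with $n$.

Suppose $m<n$. The function $\langle\,\cdot-x_m,e_{m+1}\rangle$ is at most $w_m$ on $H_m$, and at least $a_m-h_n$ at $y_n$. This suffices, since (4.1) gives
$$a_m-w_m>r_{m+1}+2h_{m+1}\ge r_n+2h_n.$$

Suppose $m\ge n+2$. The function $\langle\,\cdot-x_n,e_{n+1}\rangle$ vanishes at $y_n$. On $H_m$ it is at least $a_n+b_{n+1}-w_n>r_n+h_n$.

Suppose $m=n+1$. The squared distance from $y_n$ to $H_m$ is at least
$$(b_n+h_n-w_n)^2+(a_n+h_{n+1})^2=(r_n+h_n)^2+2E_n+O(n^{-4}),$$
which exceeds $(r_n+h_n)^2$.

(b) Let $x_n+\tau e_n+\sigma e_{n+1}$ lie in the dominance region. Comparison with $g_n^\pm$ gives $|\sigma|\le w_n/4$. Comparison with $y_{n+1}$ gives
$$(\tau-r_n)^2+\sigma^2\le(\tau-b_n)^2+(\sigma-a_n+h_{n+1})^2.$$
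Thus $(r_n-b_n)\tau\ge a_nh_{n+1}-O(n^{-4})$. By (4.1), $\tau>h_n$. ∎

### The sites

The coordinate sum of $u_{n+1}-u_n$ exceeds $1$. So the points $u_n,g_n^\pm$ are distinct and form a locally finite set $W$.

Each point $g=g_n^\pm$ lies in the interior of $H_n$ and outside the closure of $\Delta_n$. For each such $g$, choose a similar copy $(P_g,Q_g,A_g,B_g)$ of the configuration in Lemma 4.2. Place it so that $g\in Q_g$ if $n$ is odd, and $g\in P_g$ if $n$ is even. Make it so small that $Z_g=A_g\cup B_g$ satisfies
$$Z_g\subset H_n\setminus\Delta_n,\qquad \operatorname{diam}Z_g\le\tfrac14\operatorname{dist}(g,W\setminus\{g\}).$$
Then $Z_g$ is at distance at least $2\operatorname{diam}Z_g$ from every $u_m$ and from every other $Z_{g'}$. The sets
$$P=\{u_n:n\text{ odd}\}\cup\bigcup_gP_g,\qquad Q=\{u_n:n\text{ even}\}\cup\bigcup_gQ_g$$
are disjoint and locally finite, hence closed.

### Two zone diagrams

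Put
$$X=P\cup\{y_n:n\text{ odd}\}\cup\bigcup_gA_g,\qquad Y=\operatorname{dom}(Q,X).$$
Every point has a nearest point in $Q$, so
$$Y\subset\bigcup_gB_g\ \cup\bigcup_{m\text{ even}}K_m,\qquad K_m=\operatorname{dom}(\{u_m\},X).$$
By Lemma 4.3(b), $K_m\subset H_m$. We check that $X\subset\operatorname{dom}(P,Y)$.

- This is clear for points of $P$.
- For odd $n$, the disc $\Delta_n$ misses $Y$, by Lemma 4.3(a) and the choice of the $Z_g$. Since $u_n\in P$ lies on its boundary, $y_n\in\operatorname{dom}(P,Y)$.
- Let $a\in A_g$. Then $\operatorname{dist}(a,P_g)$ is at most $\operatorname{dist}(a,B_g)$ and at most $\operatorname{diam}Z_g$. Every other $B_{g'}$ is at distance at least $\operatorname{diam}Z_g$ from $a$. So is every $K_m$, because $a\in X$ implies $\operatorname{dist}(a,K_m)\ge|a-u_m|/2$.

Lemma 4.1 now gives a zone diagram $(A,B)$ with $y_n\in A$ for all odd $n$, and with $B\subset Y\subset\bigcup_mH_m$. This union contains no $y_n$, since $y_n\in\Delta_n\setminus H_n$.

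The same argument applies with $P,Q$ and the two parities interchanged. It gives a zone diagram $(A',B')$ of $P,Q$ with $y_n\in B'$ for all even $n$. Thus $B\ne B'$, and Theorem B follows. ∎

## 5. Proof of Theorem C

As in Hölder's theorem on the Gamma function (see [7]), we play a functional equation against a differential equation of minimal order. The trisector is invariant under an envelope transformation $\Psi$. We show that $\Psi$ raises the order of a pole by one without losing any free parameters. No algebraic differential equation can have that many solutions with poles of every order.

### 5.1. The envelope transformation

Here $P=(0,1)$ and $Q=(0,-1)$. Given a curve, reflect it in the $x$-axis, and then take the envelope of the perpendicular bisectors between $P$ and the points of the reflected curve. Call this operation $\Psi$. It comes from [1], and it is inverse to the map $\Theta$ of [5].

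The bisector of $P$ and $(t,-y)$ is the graph of
$$x\mapsto L(x,t,y)=\frac{2tx+1-t^2-y^2}{2(1+y)}.$$
For the graph of a function $\phi$, the envelope condition is $\frac d{dt}L(x,t,\phi(t))=0$ with $x$ held fixed. Solving it gives
$$\Psi\phi(t)=(\xi_\phi(t),\zeta_\phi(t))=(t,-\phi)+\frac{t^2+(1+\phi)^2}{2D_\phi}\,(\phi',1),\qquad D_\phi=1+\phi-t\phi'.\tag{5.1}$$
The envelope condition also gives $\zeta_\phi'=\frac t{1+\phi}\,\xi_\phi'$.

Write $D=D_f$ and $\xi=\xi_f$. The next lemma is close to the analysis in [1]; we include a proof.

**Lemma 5.1.** *The function $D$ has a smallest positive zero $t_*$, and this zero is simple. The map $\xi:[0,t_*)\to[0,\infty)$ is bijective, with $\xi'>0$ and with $\xi(t)>t$ for $t>0$. On this interval $\zeta_f=f\circ\xi$. Moreover $f''>0$ everywhere.*

*Proof.* The function $D$ is even and $D(0)=4/3$. Let $J=(-t_*,t_*)$, with $t_*\le\infty$, be the component of $\{D>0\}$ containing $0$.

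For $t\in J$, the point $\Psi f(t)$ lies on the outward normal to the convex set $\{y\le-f(x)\}$ at $(t,-f(t))$. So $(t,-f(t))$ is its nearest point on $C_2$. Hence $\Psi f(t)$ is equidistant from $P$ and $C_2$, which means that $\zeta_f=f\circ\xi$.

We have $\xi(0)=0$ and $\xi(t)\ge t$ on $[0,t_*)$, so the analytic function $\xi$ is nonconstant. Therefore, on $J$,
$$f'(\xi(t))=\frac t{1+f(t)},\qquad f''(\xi(t))\,\xi'(t)=\frac{D(t)}{(1+f(t))^2}>0.$$
Thus $\xi'>0$ and $f''\circ\xi>0$. In particular $f''(0)>0$. So $f'(t)>0$ for $t>0$, and $\xi(t)>t$ on $(0,t_*)$.

The tangent to $C_1$ at $\Psi f(t)$ is the bisector $L(\cdot,t,f(t))$. Comparing intercepts gives
$$D(\xi(t))=1+L(0,t,f(t))=\frac{4-t^2-(f(t)-1)^2}{2(1+f(t))}.$$
If $t_*=\infty$, the left side is always positive, whereas the right side is negative at $t=3$. So $t_*<\infty$.

By (5.1), $\xi(t)\to\infty$ as $t\uparrow t_*$. Hence $\xi$ is onto and $f''>0$ everywhere. Finally, $D'(t_*)=-t_*f''(t_*)<0$. ∎

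Let $\mathcal I$ be the prime ideal of polynomials $H\in\mathbb R[x,y,y',y'',\dots]$ that vanish identically on substituting $y=f(x)$. Taking real and imaginary parts shows that Theorem C is the assertion $\mathcal I=0$.

Call an analytic function on an interval *admissible* if it satisfies every equation in $\mathcal I$. We use the same word for a curve with a meromorphic parametrization and nonconstant $x$-coordinate, derivatives being taken with respect to $x$. By the identity theorem, admissibility can be checked on any subarc.

**Lemma 5.2.** *If $\phi$ is admissible, $D_\phi\not\equiv0$ and $\xi_\phi$ is nonconstant, then $\Psi\phi$ is admissible.*

*Proof.* Let $H\in\mathcal I$. By (5.1) and the chain rule, the value of $H$ along $\Psi\phi$ has the form
$$\frac{H_1(t,\phi,\phi',\dots)}{D_\phi^{\,a}\,(\xi_\phi')^b},$$
where the polynomial $H_1$ and the integers $a,b$ do not depend on $\phi$. Taking $\phi=f$ and using Lemma 5.1 shows that $H_1\in\mathcal I$. So $H_1$ vanishes on every admissible $\phi$. ∎

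### 5.2. Branches at infinity

Use the complex coordinate $Z=x+i(y-1)$, in which $P=0$ and $Q=-2i$. A *branch of order $n\ge1$* with *base angle* $\theta_0\in\mathbb R$ is a germ of a curve
$$Z=\rho(\theta)e^{i\theta},\qquad\rho=\tau^{-n}c(\tau),\qquad\tau=\theta-\theta_0,$$
where $c$ is real analytic at $0$ and $c(0)\ne0$. Negative values of $\rho$ are allowed.

For $n=1$ the curve has the asymptote $\operatorname{Im}(Ze^{-i\theta_0})=c(0)$, which misses $P$. In this case we require, as part of the definition, that the asymptote is not vertical and misses $Q$:
$$\cos\theta_0\ne0,\qquad c(0)\ne-2\cos\theta_0.\tag{5.2}$$

A branch of order $n\ge2$ lies in no line. Indeed, $\theta$ is locally constant on a line through $P$, and $1/\rho$ has only simple zeros on any other line. So no branch of any order lies in a vertical line or in a line through $Q$.

For $N\ge0$, the *$N$-data* of a branch are $(\theta_0,c(0),\dots,c^{(N)}(0))$. For each order they range over an open subset of $\mathbb R^{N+2}$. We also use the analytic function
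$$g=\frac{\rho}{d\rho/d\theta}=\frac{\tau c}{\tau c'-nc}=-\frac\tau n+O(\tau^2).\tag{5.3}$$

**Lemma 5.3.** *The operation $\Psi$ takes a branch of order $n$ with base angle $\theta_0$ to a branch of order $n+1$ with base angle $\pi/2-\theta_0$. It preserves admissibility. For every $N$, it induces an open map on $N$-data.*

*Proof.* We treat the two steps of $\Psi$ separately. In each step, tildes denote the output.

*Reflection.* The reflected point is
$$\bar Z-2i=\rho e^{-i\theta}\Big(1-\frac{2ie^{i\theta}\tau^n}{c}\Big)=\rho e^{-i\theta}\exp\big(\tau^n(\alpha+i\beta)\big),$$
where $\alpha,\beta$ are real analytic and $\beta(0)=-2\cos\theta_0/c(0)$. The new base angle is $-\theta_0$, and
$$\tilde\tau=\tau\mu(\tau),\qquad\mu=-1+\tau^{n-1}\beta,\qquad\tilde c(\tilde\tau)=\mu^n\,c\,e^{\tau^n\alpha}.$$
We have $\mu(0)\ne0$; for $n=1$ this follows from (5.2). So the result is a branch of order $n$. Condition (5.2) is preserved, because the reflection interchanges $P$ and $Q$.

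The formulas show that the new $N$-data are a continuous function of the old $N$-data. This function is an involution, so it is injective.

*Envelope.* The bisectors associated with a branch $\rho e^{i\theta}$ are the lines $\langle Z,e^{i\theta}\rangle=\rho/2$. Their envelope is $\frac12(\rho+i\rho')e^{i\theta}$, with polar coordinates
$$\tilde\theta=\theta+\frac\pi2-\arctan g,\qquad\tilde\rho=\frac{\rho\sqrt{1+g^2}}{2g}.\tag{5.4}$$
The base angle increases by $\pi/2$. By (5.3),
$$\tilde\tau=\tau-\arctan g=\tau\nu(\tau),\qquad\nu(0)=1+\frac1n,\qquad\tilde c(\tilde\tau)=\tfrac12\,\nu^{n+1}c\,\sqrt{1+g^2}\;\frac\tau g.$$
This is a branch of order $n+1$. The $N$-jet of $g/\tau$ depends only on the $N$-jet of $c$. So the new $N$-data are again a continuous function of the old.

Differentiating (5.4) gives $d\tilde\rho/\tilde\rho=d\tilde\theta/g$, so $\tilde g=g$ at corresponding points. Hence
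$$\tau=\tilde\tau+\arctan\tilde g=\frac n{n+1}\tilde\tau+O(\tilde\tau^2),\qquad\rho=\frac{2\tilde\rho\,\tilde g}{\sqrt{1+\tilde g^2}}.$$
In the same way as before, these formulas recover the old $N$-data from the new.

Thus $\Psi$ induces a continuous injection on $N$-data, which is open by invariance of domain.

Finally, let a subarc of an admissible branch be the graph of $\phi$. Then $D_\phi\not\equiv0$, since the branch is not in a line through $Q$. Also $\xi_\phi$ is nonconstant, since the image is not in a vertical line. Lemma 5.2 shows that the image is admissible. ∎

**Lemma 5.4.** *The germ of $\Psi f$ at $t_*$ is an admissible branch $\Gamma_1$ of order $1$.*

*Proof.* By (5.1), the germ has the form $Z=V(t)/D(t)$. Here $V$ is analytic, and $V(t_*)$ is a positive multiple of $f'(t_*)+i$. So $\theta=\arg V$ and $\psi=1/\rho=D/|V|$ are analytic in $t$, and $\psi$ has a simple zero at $t_*$.

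Let $Y=t-i(1+f(t))$ be the reflected point, and let $Y^*=Y/|Y|^2$ be its image under inversion. The bisector of $P$ and $Y$ is the line $2\langle Z,Y^*\rangle=1$. The envelope equations are therefore
$$\psi=2\langle e^{i\theta},Y^*\rangle,\qquad\langle e^{i\theta},\partial_tY^*\rangle=0.\tag{5.5}$$
They give $\partial_t\psi=2\langle ie^{i\theta},Y^*\rangle\,\partial_t\theta$, so $\partial_t\theta\ne0$ at $t_*$. Hence $\rho$ has a simple pole as a function of $\theta$.

For $t<t_*$ the germ lies on $C_1$, so it is admissible. Its asymptote is not vertical, because $f'(t_*)>0$. It is thus the asymptote $y=px+q$ of $f$ at $+\infty$. By strict convexity, $p>f'(t_*)$ and
$$q\le f(t_*)-pt_*<f(t_*)-t_*f'(t_*)=-1.$$
So the asymptote misses $Q$, and (5.2) holds. ∎

### 5.3. A differential equation would give many admissible branches

From now on, suppose that $\mathcal I\ne0$. Let $r\ge0$ be the least order of a nonzero element of $\mathcal I$.

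Then $x,f,\dots,f^{(r-1)}$ are algebraically independent. So the prime ideal $\mathcal I\cap\mathbb R[x,y,\dots,y^{(r)}]$ has height one, and it is generated by an irreducible polynomial $F$. The separant $S=\partial F/\partial y^{(r)}$ is nonzero and has smaller degree in $y^{(r)}$. Hence $S\notin\mathcal I$.

*Every analytic solution of $F=0$ along which $S\ne0$ is admissible.* This is Ritt's standard reduction. For $j\ge1$, the $j$-th total derivative of $F$ equals $Sy^{(r+j)}$ plus terms of lower order. Given $H\in\mathcal I$, some multiple $S^aH$ is therefore congruent, modulo the derivatives of $F$, to a polynomial of order at most $r$. That polynomial lies in $\mathcal I$, so it is a multiple of $F$. Thus $S^aH$ vanishes on the solution, and so does $H$.

**Lemma 5.5.** *Suppose $r\ge2$. For every $n\ge1$, the $(r-2)$-data of the admissible branches of order $n$ include a nonempty open subset of $\mathbb R^r$.*

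*Proof.* By Lemma 5.3, it suffices to treat $n=1$.

Define a *full family at $t_0$* to be an analytic function $\phi(t,a)$ near $(t_0,0)\in\mathbb R\times\mathbb R^r$ such that:

- $\phi(\cdot,0)=f$, and every $\phi(\cdot,a)$ is admissible;
- the functions $h_j=\partial_{a_j}\phi(\cdot,0)$, $1\le j\le r$, have nonzero Wronskian at $t_0$.

The Wronskian condition is unaffected by an invertible change of variable, or by multiplying all the $h_j$ by one nowhere vanishing analytic function.

*Full families exist near $0$.* The value of $S$ along $f$ is an analytic function on $\mathbb R$ that is not identically zero. So it is nonzero at all sufficiently small $t_0>0$. At such a point, solve $F=0$ locally for $y^{(r)}$ and vary the $r$ initial values. This gives a full family.

*A full family at $t_0\in(0,t_*)$ gives one at $\xi(t_0)$.* Since $\xi'(t_0)>0$, the curves $\Psi\phi(\cdot,a)$ are locally the graphs of an analytic family $\tilde\phi(x,a)$. They are admissible by Lemma 5.2, and $\tilde\phi(\cdot,0)=f$. We have
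$$\tilde\phi(x,a)=L(x,t,\phi(t,a)),$$
where $t=t(x,a)$ is a critical point of the right side. Since $\partial_yL=-(y+L)/(1+y)$, it follows that
$$\tilde h_j(\xi(t))=-\frac{f(t)+f(\xi(t))}{1+f(t)}\,h_j(t).$$
The factor does not vanish, because $f>0$. So the new family is full.

*There is a full family at $t_*$.* By Lemma 5.1, the backward iterates $\xi^{-j}(t_*)$ decrease to $0$. Start with a full family at one of them and apply the previous paragraph $j$ times.

*Passage to infinity.* Apply $\Psi$ to a full family $\phi$ at $t_*$. Define $V,Y^*,\theta,\psi$ as in Lemma 5.4, with $\phi(\cdot,a)$ in place of $f$. They are analytic in $(t,a)$ and satisfy (5.5). Since $\partial_t\theta\ne0$, we may regard $\psi$ as an analytic function of $(\theta,a)$. By (5.5), at $a=0$,
$$\partial_{a_j}\psi=2\langle e^{i\theta},\partial_{a_j}Y^*\rangle=\kappa(t)h_j(t),$$
where $\kappa$ does not depend on $j$.

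The function $\kappa$ does not vanish. Indeed, the vertical direction is transverse to the curve $Y$, inversion preserves transversality, and $e^{i\theta}$ is normal to the curve $Y^*$ by (5.5). Therefore
$$(\theta,a)\longmapsto(\theta,\psi,\partial_\theta\psi,\dots,\partial_\theta^{r-1}\psi)$$
is a local diffeomorphism at the point corresponding to $(t_*,0)$.

Restrict this map to the hypersurface $\psi=0$. As $a$ varies near $0$, the simple zero $\theta_0$ of $\psi(\cdot,a)$ and the derivatives $\psi'(\theta_0),\dots,\psi^{(r-1)}(\theta_0)$ fill an open subset of $\mathbb R^r$. Since $c=\tau/\psi$, the $(r-2)$-data also fill an open set. For small $a$ these germs satisfy (5.2), and they are admissible by Lemma 5.2. ∎

### 5.4. The contradiction

Rewrite $F=0$ in polar coordinates about $P$. By induction from $\rho'=\rho/g$, each $\rho^{(j)}$ equals $\rho g^{-j}$ times a polynomial in $g,\dots,g^{(j-1)}$. After clearing denominators, we obtain an equation
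$$\sum_{l=0}^{m}\rho^l\,G_l(\theta,g,g',\dots,g^{(r-1)})=0$$
that holds on every admissible branch. Each $G_l$ is a polynomial in $\cos\theta,\sin\theta,g,\dots,g^{(r-1)}$. For $r=0$ it depends only on $\theta$.

The change of variables from $(x,y,\dots,y^{(r)})$ to $(\theta,\rho,g,\dots,g^{(r-1)})$ is invertible on a nonempty open set of jets. So the equation is nontrivial, and we may assume $G_m\not\equiv0$.

On a branch of order $n$, the function $g$ is analytic and $1/\rho=O(\tau^n)$. Dividing by $\rho^m$, we see that every admissible branch of order $n$ satisfies
$$G_m(\theta,g,\dots,g^{(r-1)})=O(\tau^n).\tag{5.6}$$

**Case $r\le1$.** Let $\theta_*$ be the base angle of $\Gamma_1$. For every odd $n$, Lemmas 5.3 and 5.4 show that $\Psi^{n-1}\Gamma_1$ is an admissible branch of order $n$ with base angle $\theta_*$.

Let $T(\tau,g)$ be the lowest nonzero homogeneous part of the Taylor series of $G_m(\theta_*+\tau,g)$ at $(0,0)$. By (5.3) and (5.6), $T(1,-1/n)=0$ for every odd $n>\deg T$. Hence $T=0$, a contradiction.

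**Case $r\ge2$.** Write $G_m=g^eG$, where $G$ does not vanish identically when the variable $g$ is set to zero. For $n>e$, (5.3) and (5.6) show that every admissible branch of order $n$ satisfies
$$G\big(\theta_0,\,0,\,-1/n,\,g''(\theta_0),\dots,g^{(r-1)}(\theta_0)\big)=0.\tag{5.7}$$

The identity $\tau/g=-n+\tau c'/c$ gives an invertible triangular relation between
$$\big(g''(\theta_0),\dots,g^{(r-1)}(\theta_0)\big)\quad\text{and}\quad\big(c'(0),\dots,c^{(r-2)}(0)\big)/c(0).$$
(Both lists are empty when $r=2$.) By Lemma 5.5, the tuple $(\theta_0,g''(\theta_0),\dots,g^{(r-1)}(\theta_0))$ therefore takes all values in a nonempty open subset of $\mathbb R^{r-1}$. By analyticity, (5.7) holds identically in these variables.

This is true for every $n>e$, and $G$ is a polynomial in $g'$. So $G$ vanishes identically when $g=0$, contrary to its choice.

Hence $\mathcal I=0$, and Theorem C is proved. ∎
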